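\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dd}{\dot\partial}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hn}{\widehat\nabla}
\begin{document}
\title{Exact Superstring Backgrounds over Higher Order Extensions of Finsler Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Field equations for locally anisotropic gravity are derived from string theory
to all orders in $\alpha'$. To every distinguished connection on a higher
order anisotropic space, with arbitrary torsion and nonmetricity, we associate
a $\sigma$--model on the cotangent bundle. Its Weyl anomaly is found in closed
form for bosonic, type II and heterotic strings.

The first part of the paper is geometric. It constructs the background and
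shows in what sense its doubled dimension and split signature are unavoidable.
The second part treats anomalies. For the Berwald connection of a Finsler
space of any signature, exact Weyl invariance with constant dilaton is
equivalent to the vanishing of the Ricci one--form. This is the vacuum equation
of Finsler gravity recently proposed by Minguzzi on thermodynamic grounds. For
anisotropy of order two or more the mean Berwald curvature must also vanish.

These results are to be compared with Vacaru's two--loop calculation on
backgrounds of Sasaki type. We prove that the Sasaki type prolongation of any
order of a positive definite Finsler metric solves the leading string
equations, for some dilaton and three--form, only if that metric is Riemannian
and flat.
\end{abstract}
\tableofcontents

\section{Introduction}

Finsler geometry describes space--times whose metric depends on direction. Its
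higher order extensions, developed by R. Miron and Gh. Atanasiu (see
\cite{miron}), also allow a dependence on accelerations. The basic objects are
a nonlinear connection (N--connection) and a distinguished linear connection
(d--connection) preserving the splitting which the N--connection defines.
There is no agreement on the gravitational field equations. S. Rutz
\cite{rutz} required the Ricci scalar to vanish, and C. Pfeifer and
M. Wohlfarth \cite{pw} derived a scalar equation from an action. E. Minguzzi
\cite{ming} was recently led by the constancy of surface gravity to a stronger
vacuum equation than that of Rutz, the vanishing of the Ricci one--form. A
related Ricci tensor had been studied by B. Li and Z. Shen \cite{lishen}.

S. Vacaru \cite{vac,vac2} proposed to obtain locally anisotropic field
equations from strings. In \cite{vac} he considered $\sigma$--models on higher
order bundles with block diagonal metrics, identified the three--form $H$ with
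the skew part of the d--torsion, and computed the anomaly through two loops.
This gives field equations at leading order in $\alpha'$ and a correction
proportional to $\alpha'H^2$ to the critical dimension. The later work known
to us (see \cite{vgg} and the review \cite{vac26}) also starts from low--energy
equations. Two difficulties remain in this approach. The higher orders in
$\alpha'$ are uncontrolled. Moreover, the connection of a $\sigma$--model is
metric and has totally skew torsion, whereas the d--connections of Finsler
geometry in general are not of this kind.

Our aim is to remove both difficulties by adding one more shell, made of
momenta. We obtain a background which induces any prescribed d--connection, and
whose complete perturbative field equation is (\ref{main}) below. For Finsler
spaces it reduces to (\ref{finsler}), which contains Minguzzi's equation and
has non--Berwald solutions. Two rigidity results show that a change of
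background is needed. The first says that no Riemannian or Lorentzian target
induces the Berwald d--connection unless the Finsler space is locally
Minkowski. The second excludes the Sasaki type prolongations of \cite{vac} for
all positive definite Finsler metrics except flat Riemannian ones.

Several ingredients are known. The metric part of our background is a Riemann
extension in the sense of E. Patterson and A. Walker \cite{patw,afifi}, who
found its Ricci tensor. That metric does not depend on the torsion of the
underlying connection \cite{mr}; here the torsion is carried by the $B$--field.
S. Hervik and T. M\'alek \cite{hm} proved that a class of four--dimensional
Walker metrics, which includes the Ricci flat Riemann extensions of surfaces,
is immune to higher curvature corrections. This is the closest exactness result
known to us. Null directions and homotheties have long been used for the same
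purpose for plane waves and related backgrounds \cite{ht,cghp}. It is also known
that a Lagrange multiplier imposing the equations of motion stops the loop
expansion at one loop \cite{ms}; see \cite{quella} for related group manifold
models. For a Riemannian base and order one, rigidity of the Sasaki metric
under curvature and soliton conditions was shown in \cite{kow,mt,aa}.

The plan is the following. Section 2 contains the required formulas for
d--connections. Section 3 constructs the cotangent lift and studies its
minimality. Anomalies are computed to all orders in section 4 and specialized
to Finsler spaces in section 5. Sasaki type backgrounds are treated in
section 6, and section 7 discusses the scope of the results. All target
coordinates are even, so that supersymmetry refers to the world sheet. All
fields are smooth, and $a\wedge b=a\otimes b-b\otimes a$ for one--forms.

\section{D--Connections in Higher Order Bundles}

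This section introduces the tensor which will appear as the Weyl anomaly and
evaluates it for prolongations of Finsler spaces.

\subsection{Traces of torsion and curvature}

Let $\cE$ be a connected manifold of dimension $m$ with coordinates $u^\alpha$
and a linear connection
$D_{\partial_\beta}\partial_\gamma=\Gamma^\alpha_{\beta\gamma}\partial_\alpha$.
In the applications $\cE$ is a tower of $z$ bundles, an N--connection splits
$T\cE$ into $z+1$ shells, and $D$ preserves the shells. The torsion is
$T^\alpha_{\beta\gamma}=\Gamma^\alpha_{\beta\gamma}-\Gamma^\alpha_{\gamma\beta}$
and the curvature is $R(Y,Z)=[D_Y,D_Z]-D_{[Y,Z]}$. We use the traces
\[
t_\gamma=T^\alpha_{\alpha\gamma},\qquad \rho(Y,Z)=\tr R(Y,Z),\qquad
\Ric(Y,Z)=\tr\big(V\mapsto R(V,Y)Z\big)
\]
and their combination
\begin{equation}\label{S}
\cS_{\beta\gamma}=2\,\Ric_{\beta\gamma}+D_\beta t_\gamma+\rho_{\beta\gamma}.
\end{equation}
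Put $a_\gamma=\Gamma^\alpha_{\alpha\gamma}$ and
$b_\beta=\Gamma^\alpha_{\beta\alpha}$. Then $t=a-b$,
$\rho_{\beta\gamma}=\partial_\beta b_\gamma-\partial_\gamma b_\beta$ and
\begin{equation}\label{ric}
\Ric_{\beta\gamma}=\partial_\alpha\Gamma^\alpha_{\beta\gamma}
-\partial_\beta a_\gamma+a_\delta\Gamma^\delta_{\beta\gamma}
-\Gamma^\alpha_{\beta\delta}\Gamma^\delta_{\alpha\gamma}.
\end{equation}
Substitution in (\ref{S}) gives
\begin{equation}\label{Sc}
\cS_{\beta\gamma}=2\partial_\alpha\Gamma^\alpha_{\beta\gamma}
-2\Gamma^\alpha_{\beta\delta}\Gamma^\delta_{\alpha\gamma}
-\partial_\beta a_\gamma-\partial_\gamma b_\beta
+(a_\delta+b_\delta)\Gamma^\delta_{\beta\gamma}.
\end{equation}

\subsection{Higher order prolongations of Finsler spaces}

Let $M$ have dimension $n\geq2$. Let ${\cal L}(x,y)$ be positively homogeneous
of degree two in $y$ on a connected open conic set
${\cal U}\subset TM\setminus0$. We write $\dd_i=\partial/\partial y^i$ and
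assume that $g_{ij}=\frac12\dd_i\dd_j{\cal L}$ is nondegenerate, of any
signature. The geodesic equation $\ddot x^i+2{\cal G}^i(x,\dot x)=0$ defines
\[
N^i_j=\dd_j{\cal G}^i,\qquad L^i_{jk}=\dd_kN^i_j,\qquad
P^i_{jkl}=\dd_lL^i_{jk},\qquad \delta_k=\partial_k-N^i_k\dd_i .
\]
The Berwald curvature $P^i_{jkl}$ is symmetric in its lower indices and
satisfies $y^lP^i_{jkl}=0$. The N--connection curvature, the Ricci one--form
and the mean Berwald curvature are
\begin{equation}\label{curv}
R^i_{kl}=\delta_kN^i_l-\delta_lN^i_k,\qquad \cR_l=R^i_{il},\qquad
P_{kl}=P^i_{ikl}.
\end{equation}
The space is Berwald if $P^i_{jkl}=0$, and locally Minkowski if in addition
$R^i_{kl}=0$.

The osculator bundle $Osc^zM$, $z\geq1$, has coordinates
$y_{(r)}=\frac1{r!}\,d^rx/dt^r$, $0\leq r\leq z$, with $y_{(0)}=x$ and
$y_{(1)}=y$. We denote by $\cE^{<z>}$ its part over ${\cal U}$. The
Miron--Atanasiu N--connection \cite{miron,vac} has the adapted coframe
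\begin{equation}\label{theta}
\theta_{(r)}=dy_{(r)}+M_{(1)}dy_{(r-1)}+\dots+M_{(r)}dx ,
\end{equation}
where, in matrix notation,
\begin{equation}\label{M}
M_{(1)}=N,\qquad M_{(r)}=\frac1r\big(d_tM_{(r-1)}+NM_{(r-1)}\big),\qquad
d_t=\sum_{s=1}^z s\,y^i_{(s)}\frac{\partial}{\partial y^i_{(s-1)}} .
\end{equation}
Each $\theta^i_{(r)}$ transforms as a vector on $M$. The dual frame vector
$e_{(r)i}$ equals $\partial/\partial y^i_{(r)}$ plus derivatives along higher
shells. The matrix $M_{(r)}$ depends only on $x,y_{(1)},\dots,y_{(r)}$, and
(\ref{M}) gives
\begin{equation}\label{top}
\frac{\partial M^i_{(r)l}}{\partial y^j_{(r)}}
=\frac{\partial M^i_{(r-1)l}}{\partial y^j_{(r-1)}}=\dots=L^i_{lj}.
\end{equation}

\subsection{The Berwald d--connection}

The Berwald d--connection acts in the same way on every shell:
\begin{equation}\label{berw}
De_{(r)j}=\omega^i_j\otimes e_{(r)i},\qquad \omega^i_j=L^i_{jl}dx^l .
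\end{equation}
Its torsion forms are $\Theta_{(r)}=d\theta_{(r)}+\omega\wedge\theta_{(r)}$.
In particular
\begin{equation}\label{tors}
\Theta^i_{(0)}=0,\qquad \Theta^i_{(1)}=\tfrac12R^i_{kl}\,dx^k\wedge dx^l .
\end{equation}
The form $\Theta_{(r)}$ involves no coordinate beyond $y_{(r)}$. For $r\geq1$
the contraction of $\Theta^i_{(r)}$ with $e_{(r)j}$ is therefore
$(\partial M^i_{(r)l}/\partial y^j_{(r)})dx^l-\omega^i_j$, which vanishes by
(\ref{top}). Hence $t=0$.

On each shell the curvature form is
\[
\Omega^i_j=\tfrac12R^i_{jkl}\,dx^k\wedge dx^l
+P^i_{jkl}\,\theta^k_{(1)}\wedge dx^l ,
\]
\[
R^i_{jkl}=\delta_kL^i_{jl}-\delta_lL^i_{jk}+L^i_{hk}L^h_{jl}-L^i_{hl}L^h_{jk}
=\dd_jR^i_{kl}.
\]
Only the shells $r=0,1$ contribute to
$\Ric(Y,Z)=\sum_r\Omega^i_j(e_{(r)i},Y)\theta^j_{(r)}(Z)$, and they give
\[
\Ric=\dd_l\cR_k\,dx^k\otimes dx^l-P_{kl}\,\theta^k_{(1)}\wedge dx^l .
\]
From $\Theta_{(0)}=0$ we get $\Omega^i_j\wedge dx^j=0$, so the cyclic sum of
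$R^i_{jkl}$ vanishes. Its trace reads $R^i_{ikl}=\dd_k\cR_l-\dd_l\cR_k$. All
$z+1$ shells contribute to $\rho$, and thus
\[
\rho=(z+1)\big[(\dd_k\cR_l-\dd_l\cR_k)\,dx^k\otimes dx^l
+P_{kl}\,\theta^k_{(1)}\wedge dx^l\big].
\]
Consequently
\begin{equation}\label{SB}
\cS=\big[(z+1)\dd_k\cR_l-(z-1)\dd_l\cR_k\big]dx^k\otimes dx^l
+(z-1)P_{kl}\,\theta^k_{(1)}\wedge dx^l .
\end{equation}
The mean Berwald curvature occurs in both $\Ric$ and $\rho$, but for $z=1$ it
cancels in $\cS$.

\section{Cotangent Lifts of D--Connections}

We now realize an arbitrary connection $D$ as a quotient of the connection of
a $\sigma$--model.

\subsection{The connection of a $\sigma$--model}

A background on a manifold $X$ with coordinates $X^\mu$ consists of a metric
$G$, a two--form $B$ with strength $H=dB$, and a dilaton $\Phi$. With $E=G+B$,
the bosonic action on a flat world sheet is
\begin{equation}\label{act}
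I=\frac1{2\pi\alpha'}\int d^2\sigma\;E_{\mu\nu}\,\partial_+X^\mu\partial_-X^\nu .
\end{equation}
The equations of motion are
$\partial_+\partial_-X^\sigma+\hG^\sigma_{\mu\nu}\partial_+X^\mu\partial_-X^\nu=0$,
where
\begin{equation}\label{hat}
\hG^\sigma_{\mu\nu}=\tfrac12G^{\sigma\tau}
(\partial_\mu E_{\tau\nu}+\partial_\nu E_{\mu\tau}-\partial_\tau E_{\mu\nu}).
\end{equation}
This connection $\hn$ preserves $G$ and has torsion $-H^\sigma{}_{\mu\nu}$.

We say that the background \emph{induces} $(\cE,D)$ if there is a surjective
submersion $\pi:X\to\cE$ with connected fibres such that
\begin{equation}\label{ind}
\hn(\pi^*\xi)=\pi^*(D\xi)
\end{equation}
for every one--form $\xi$ on $\cE$. The projected string then obeys the closed
equation
$\partial_+\partial_-u^\alpha+\Gamma^\alpha_{\beta\gamma}\partial_+u^\beta\partial_-u^\gamma=0$.

\subsection{The lift and its Ricci tensor}

Take $X=T^*\cE$ with coordinates $(u^\alpha,p_\alpha)$, and let
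$c_{\beta\gamma}(u)$ be any tensor. The \emph{cotangent lift} of $D$ is
\begin{equation}\label{lift}
E=dp_\alpha\otimes du^\alpha+du^\alpha\otimes dp_\alpha
+K_{\beta\gamma}\,du^\beta\otimes du^\gamma,\qquad
K_{\beta\gamma}=c_{\beta\gamma}-2p_\alpha\Gamma^\alpha_{\beta\gamma}.
\end{equation}
It is globally defined, since it equals
$Dp_\alpha\otimes du^\alpha+du^\alpha\otimes D'p_\alpha+c$, where $D'$ is the
connection with coefficients $\Gamma^\alpha_{\gamma\beta}$. The metric has
signature $(m,m)$, and
$B_{\beta\gamma}=c_{[\beta\gamma]}-p_\alpha T^\alpha_{\beta\gamma}$.

Let a barred index refer to $p$. The inverse metric is $G^{\alpha\beta}=0$,
$G^{\alpha\bar\beta}=\delta^\alpha_\beta$,
$G^{\bar\alpha\bar\beta}=-K_{(\alpha\beta)}$. By (\ref{hat}) the nonzero
coefficients of $\hn$ are
\begin{equation}\label{coef}
\begin{split}
&\hG^\alpha_{\beta\gamma}=\Gamma^\alpha_{\beta\gamma},\qquad
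\hG^{\bar\alpha}_{\beta\bar\gamma}=-\Gamma^\gamma_{\beta\alpha},\qquad
\hG^{\bar\alpha}_{\bar\beta\gamma}=-\Gamma^\beta_{\alpha\gamma},\\
&\hG^{\bar\alpha}_{\beta\gamma}=p_\epsilon\big[
\partial_\alpha\Gamma^\epsilon_{\beta\gamma}
-\partial_\beta\Gamma^\epsilon_{\alpha\gamma}
-\partial_\gamma\Gamma^\epsilon_{\beta\alpha}
+(\Gamma^\epsilon_{\alpha\delta}+\Gamma^\epsilon_{\delta\alpha})
\Gamma^\delta_{\beta\gamma}\big]+C_{\alpha\beta\gamma}(u),
\end{split}
\end{equation}
where $C$ is linear in $c$ and its derivatives. Thus (\ref{ind}) holds for
$\xi=du^\alpha$, and the lift induces $D$.

Formulas (\ref{coef}) give $\hG^\sigma_{\sigma\nu}=0$, so (\ref{ric}) becomes
$\widehat\Ric_{\mu\nu}=\partial_\sigma\hG^\sigma_{\mu\nu}
-\hG^\sigma_{\mu\tau}\hG^\tau_{\sigma\nu}$. A nonzero coefficient with a barred
lower index is independent of $p$, its upper index is barred, and its other
lower index is unbarred. Both terms therefore vanish if $\mu$ or $\nu$ is
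barred. For the remaining components,
\begin{align*}
\partial_\sigma\hG^\sigma_{\beta\gamma}&=2\partial_\alpha\Gamma^\alpha_{\beta\gamma}
-\partial_\beta a_\gamma-\partial_\gamma b_\beta
+(a_\delta+b_\delta)\Gamma^\delta_{\beta\gamma},\\
\hG^\sigma_{\beta\tau}\hG^\tau_{\sigma\gamma}
&=\hG^\alpha_{\beta\delta}\hG^\delta_{\alpha\gamma}
+\hG^{\bar\alpha}_{\beta\bar\delta}\hG^{\bar\delta}_{\bar\alpha\gamma}
=2\Gamma^\alpha_{\beta\delta}\Gamma^\delta_{\alpha\gamma}.
\end{align*}
Comparing with (\ref{Sc}) and using (\ref{ind}), we obtain for every $\Phi(u)$
\begin{equation}\label{rlift}
\widehat\Ric+2\hn d\Phi=\pi^*(\cS+2Dd\Phi).
\end{equation}

\subsection{Minimality and uniqueness}

Consider any background inducing $(\cE,D)$, and let $V_\xi$ be the vector field
$G$--dual to $\pi^*\xi$. By (\ref{ind}) and $\hn G=0$, the function
$q(\xi,\eta)=G(V_\xi,V_\eta)$ is constant along the fibres. It defines a
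$D$--parallel symmetric tensor on $\cE$, and $\pi_*V_\xi=q\xi$. The skew part
of (\ref{ind}) is
\begin{equation}\label{iH}
H(V_\xi,\cdot,\cdot)=-\pi^*(\xi\circ T).
\end{equation}
Since $H$ is totally skew, $q$ satisfies
\begin{equation}\label{q}
Dq=0,\qquad \xi\big(T(q\eta,\cdot)\big)+\eta\big(T(q\xi,\cdot)\big)=0 .
\end{equation}
This system is overdetermined. For example, it forces $q=0$ if at one point some
$R(Y,Z)$ has no two eigenvalues, equal or distinct, with zero sum.

\emph{Suppose that (\ref{q}) has only the solution $q=0$. Then every background
inducing $D$ has at least $m$ positive and $m$ negative directions. If its
dimension is $2m$, it is locally a cotangent lift (\ref{lift}), up to a gauge
transformation of $B$.}

Indeed, the fields $V^\alpha=V_{du^\alpha}$ span a totally null subbundle of
rank $m$, which proves the first assertion. If $\dim X=2m$, they span the
vertical bundle. Then $\hn_{V^\alpha}V^\beta=0$ by (\ref{ind}) and
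$H(V^\alpha,V^\beta,\cdot)=0$ by (\ref{iH}), so they commute. Choose
coordinates with $V^\alpha=\partial/\partial p_\alpha$; then
$G(\partial/\partial p_\alpha,\cdot)=du^\alpha$. Let $B_0$ have the components
$-p_\alpha T^\alpha_{\beta\gamma}$. By (\ref{iH}) the closed form $H-dB_0$ is
annihilated by vertical vectors, so it is locally the pull--back of an exact
form. After a gauge transformation $E$ has the shape (\ref{lift}) with some
$K(u,p)$. Finally (\ref{hat}) and (\ref{ind}) give
$-\frac12\partial K_{\beta\gamma}/\partial p_\alpha=\Gamma^\alpha_{\beta\gamma}(u)$,
which determines $K$ up to $c(u)$.

For the Berwald d--connection there is an obstruction which needs no hypothesis
on (\ref{q}).

\emph{If a background of Riemannian or Lorentzian signature, of any dimension,
induces the d--connection (\ref{berw}), then the Finsler space is locally
Minkowski.}

The kernel of $q^{ij}=q(dx^i,dx^j)$ corresponds to a totally null subspace for
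$G$. Hence the range $U\subset T_xM$ of $q^{ij}$ has dimension at least $n-1$.
Taking $\xi=\theta^j_{(1)}$ and $\eta=dx^i$ in (\ref{q}) and using
(\ref{tors}), we get $q^{ik}R^j_{kl}=0$. A two--form whose kernel has
codimension at most one is zero, so $R^j_{kl}=0$.

The equation $Dq=0$ says that $q^{ij}$ depends locally only on $x$ and that
$\partial_lq^{ij}+L^i_{kl}q^{kj}+L^j_{kl}q^{ik}=0$. Differentiation in $y$ gives
$P^i_{klh}q^{kj}+P^j_{klh}q^{ik}=0$. Thus each endomorphism $P(\cdot,v,w)$
preserves $U$ and is skew for the nondegenerate scalar product induced by $q$
on $U$. For $v,v',v''\in U$, the expression $\langle P(v,v',w),v''\rangle$ is
symmetric in $v,v'$ and skew in $v,v''$, so it vanishes. We also have
$P(y,\cdot,\cdot)=0$, and $U+\mathbb Ry=T_xM$ for a dense set of $y$. Therefore
$P^i_{jkl}=0$.

\section{Anomalies to All Orders}

In this section we show that (\ref{rlift}) accounts for the whole perturbative
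Weyl anomaly of the lift.

\subsection{The structure of perturbation theory}

We use the following standard results \cite{cfmp,tse,bdr} for bosonic strings,
type II strings without Ramond--Ramond fields, and heterotic strings. They are
the only input from quantum field theory. The Weyl anomaly coefficients are
formal series
\begin{equation}\label{beta}
\begin{split}
\beta_{\mu\nu}=\beta^G_{\mu\nu}+\beta^B_{\mu\nu}
&=\alpha'(\widehat\Ric+2\hn d\Phi)_{\mu\nu}
+\sum_{\ell\geq2}\alpha'^\ell\beta^{(\ell)}_{\mu\nu},\\
\beta^\Phi&=k_0(\dim X-d_c)+\sum_{\ell\geq1}\alpha'^\ell\beta^{\Phi(\ell)} .
\end{split}
\end{equation}
Here $(k_0,d_c)=(\frac16,26)$ for bosonic strings and $(\frac14,10)$ for
superstrings. In the heterotic case there is also a gauge field $A$, with
strength ${\cal F}$ and anomaly
$\beta^A_\mu=\sum_{\ell\geq1}\alpha'^\ell\beta^{A(\ell)}_\mu$. In that case $H$
is the gauge invariant strength, subject to
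\begin{equation}\label{bian}
dH=\frac{\alpha'}4\big(\tr{\bf R}\wedge{\bf R}-\tr{\cal F}\wedge{\cal F}\big),
\end{equation}
where ${\bf R}$ is the curvature of the Levi--Civita connection shifted by a
scheme dependent multiple of $H$.

In a covariant scheme every coefficient is a finite sum of contractions of
$G$, $G^{-1}$, the Riemann tensor, $H$, ${\cal F}$, $d\Phi$ and their covariant
derivatives. We call such an expression, with all free indices lowered, a
\emph{natural tensor}. It has \emph{weight} $w$ if it is multiplied by
$\lambda^w$ under $(G,H)\to(\lambda G,\lambda H)$, $\lambda>0$. The theory is
unchanged by a common rescaling of $G$, $B$ and $\alpha'$. Hence
$\beta^{(\ell)}$ has weight $1-\ell$, while $\beta^{\Phi(\ell)}$ and
$\beta^{A(\ell)}$ have weight $-\ell$.

\subsection{Natural tensors of the lift}

Take the lift (\ref{lift}), with $\Phi$ and $A$ pulled back from $\cE$. To
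include the heterotic case we allow $H=dB+\pi^*\vartheta$, where $\vartheta$ is
any three--form on $\cE$. Let $J[c,\vartheta]$ be the value of a natural tensor
of weight $w$ on these data. Since $G$ and $G^{-1}$ are both polynomial in $p$
and $c$, the components of $J$ are polynomials in $p$, $c$, $\vartheta$ and
their derivatives, with coefficients smooth in $u$.

The dilation $s_\lambda(u,p)=(u,\lambda p)$ fixes all tensors pulled back from
$\cE$. It pulls the pair $(G,H)$ with parameters $(\lambda c,\lambda\vartheta)$
back to $\lambda$ times the pair with parameters $(c,\vartheta)$. By covariance,
\begin{equation}\label{scale}
s_\lambda^*\,J[\lambda c,\lambda\vartheta]=\lambda^wJ[c,\vartheta].
\end{equation}
All free indices are lower, so the left side is a polynomial in $\lambda$. Its
value at $\lambda=0$ is $s_0^*J[0,0]$, and $s_0$ factors through $\pi$. Letting
$\lambda\to0$ we conclude:

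\emph{Every natural tensor of negative weight vanishes on the lift. Every
natural tensor of weight zero is pulled back from $\cE$ and is independent of
$c$ and $\vartheta$.}

\subsection{Exact field equations}

For bosonic and type II strings we take $\vartheta=0$. All terms under the
summation signs in (\ref{beta}) have negative weight and vanish. The remaining
term is (\ref{rlift}).

For heterotic strings, $\tr{\bf R}\wedge{\bf R}$ has weight zero. It therefore
equals $\pi^*\varpi$ for a closed four--form $\varpi$ determined by $D$. Let
$A$ be any gauge field on $\cE$ for which
\begin{equation}\label{topol}
\varpi-\tr{\cal F}\wedge{\cal F}=4\,d\vartheta_1
\end{equation}
with some three--form $\vartheta_1$. This is no restriction if
$H^4(\cE,\mathbb R)=0$. The choice $\vartheta=\alpha'\vartheta_1$ solves
(\ref{bian}) exactly, because $\varpi$ does not depend on $\vartheta$. The
leading term of $\beta_{\mu\nu}$ has weight zero and is not changed by
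$\vartheta$. All higher terms, and the whole of $\beta^A$, have negative
weight. We have proved our main result.

\emph{Let $D$ be any linear connection on $\cE$, in particular any
d--connection of any order of anisotropy, and let $c$ and $\Phi$ be arbitrary
on $\cE$. For bosonic and type II strings on the cotangent lift, and for
heterotic strings subject to (\ref{topol}), one has to all orders in $\alpha'$
and in every covariant scheme}
\begin{equation}\label{exact}
\beta=\alpha'\pi^*(\cS+2Dd\Phi),\qquad \beta^\Phi=k_0(2m-d_c),\qquad\beta^A=0 .
\end{equation}
\emph{The model is therefore conformal, with the central charge of $2m$ flat
directions, if and only if}
\begin{equation}\label{main}
2\,\Ric_{\beta\gamma}+D_\beta t_\gamma+\rho_{\beta\gamma}
+2D_\beta\partial_\gamma\Phi=0 .
\end{equation}

The anisotropy does not shift the critical dimension of these models at any
order. If $2m\leq d_c$, a critical string is obtained by adding flat
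directions. Otherwise one adds a free timelike field with a linear dilaton.

For a metric d--connection, such as the canonical one of \cite{vac} or the
Cartan connection, $\rho=0$ and (\ref{main}) becomes
$\Ric+D(d\Phi+\frac12t)=0$. If $t$ is exact, the choice $d\Phi=-\frac12t$ leaves
the vacuum Einstein equation $\Ric=0$ of the d--connection, with no
$\alpha'$ corrections.

\section{Finsler Gravity from Strings}

We apply (\ref{main}) to the Berwald d--connection, which is determined by the
geodesics alone.

\subsection{Vacuum equations}

Let the dilaton $\Phi=\varphi(x)$ be a function on $M$, and put
\begin{equation}\label{W}
W_l=\cR_l+y^j\partial_j\partial_l\varphi-N^i_l\partial_i\varphi .
\end{equation}
The components $\partial_k\partial_l\varphi-L^i_{kl}\partial_i\varphi$ of
$Dd\varphi$ are symmetric and equal $\dd_k(W_l-\cR_l)$. So $\cS+2Dd\varphi$ is
given by (\ref{SB}) with $\cR$ replaced by $W$. The symmetric part of its
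$dx\otimes dx$ block is $\dd_kW_l+\dd_lW_k$, and the skew part is
$z(\dd_kW_l-\dd_lW_k)$. The block vanishes exactly when $\dd_kW_l=0$. By
homogeneity $W_l=y^k\dd_kW_l$, so this is equivalent to $W_l=0$.

\emph{For a Finsler space of any dimension and signature, the cotangent lift of
the Berwald d--connection on $\cE^{<z>}$ with dilaton $\varphi(x)$ is conformal
to all orders in $\alpha'$ if and only if}
\begin{equation}\label{finsler}
W_l=0\qquad\mbox{and}\qquad (z-1)P_{kl}=0 .
\end{equation}

For $z=1$ and constant dilaton this is $\cR_l=0$, the vacuum equation of
\cite{ming}. All orders $z\geq2$ give one and the same stronger system.

Let $\cR=y^l\cR_l$ be the Ricci scalar and $\chi_l=\cR_l-\frac12\dd_l\cR$ the
$\chi$--curvature. Let
$\ddot\varphi=y^ky^l\partial_k\partial_l\varphi-2{\cal G}^i\partial_i\varphi$ be
the second derivative of $\varphi$ along geodesics. Then
$W_l=\chi_l+\frac12\dd_l(\cR+\ddot\varphi)$ and $y^l\chi_l=0$. Hence $W_l=0$
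splits into
\[
\cR+\ddot\varphi=0,\qquad \chi_l=0 .
\]
The first equation is that of Rutz with a dilaton source, and the second is
unaffected by the dilaton. For a pseudo--Riemannian metric and constant
$\varphi$ they are Einstein's vacuum equations.

\subsection{Non--Berwald solutions}

Suppose that $\cR=0$ and that the S--curvature vanishes, which means
$N^i_i=y^l\partial_l\log\mu$ for some density $\mu(x)$. Then
$\omega^i_i=d\log\mu$ and $\Omega^i_i=0$. It follows that $P_{kl}=0$ and that
$\dd_k\cR_l$ is symmetric. Therefore
$\cR_l=y^k\dd_l\cR_k=\dd_l\cR-\cR_l$, so $\cR_l=0$. Thus (\ref{finsler}) holds
for every $z$ with constant dilaton.

Known Randers metrics have these properties. Let $\bar g$ be a Ricci flat
Riemannian metric and $V$ a Killing field with $|V|<1$. Define
${\cal L}=F^2$ by $|y/F-V|_{\bar g}=1$. Then $F$ has zero Ricci scalar and zero
S--curvature. It is Berwald only if $V$ is parallel, and $R^i_{kl}=0$ only if
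$\bar g$ is flat \cite{br,cs}.

A rotation of the flat unit disc gives Shen's metric \cite{shen}. For $z=1$ its
lift has dimension eight, and two flat directions complete it to an exact
critical type II or heterotic background. The Euclidean Schwarzschild metric
with $V=v\,\partial_\tau$, $0<v<1$, gives an example with $H\neq0$. Its lifts
for $z=1,2$ have dimensions $16$ and $24$ and fit into the critical bosonic
string.

The two cases of (\ref{finsler}) are different. Berwald's projectively flat
metric on the unit ball has $R^i_{kl}=0$ and ${\cal G}^i=F_0y^i$, where $F_0$ is
the Funk metric \cite{chs}. Here $P_{kl}=(n+1)\dd_k\dd_lF_0\neq0$, so the lift
is conformal for $z=1$ and for no higher order.

\section{Strings in Sasaki Type Backgrounds}

We finally examine the backgrounds associated with Finsler spaces in
\cite{vac}. In this section ${\cal U}=TM\setminus0$ and $g_{ij}$ is positive
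definite. The target is $\cE^{<z>}$ itself, with the metric
\begin{equation}\label{sas}
G=\sum_{r=0}^zg_{ij}(x,y)\,\theta^i_{(r)}\otimes\theta^j_{(r)} .
\end{equation}
At leading order the equations $\beta^G=0$ and $\beta^\Phi=0$ take the form
\cite{cfmp}
\begin{equation}\label{lead}
\begin{split}
R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi&=\tfrac14H_{\mu\sigma\tau}H_\nu{}^{\sigma\tau},\\
R+4\Delta\Phi-4|\nabla\Phi|^2-\tfrac1{12}|H|^2&=\kappa ,
\end{split}
\end{equation}
where the constant $\kappa$ measures the excess of central charge. Here
$\nabla$, $R_{\mu\nu}$ and the scalar curvature $R$ belong to the Levi--Civita
connection of $G$. They include the anholonomy terms of the frame
(\ref{theta}), which the Christoffel d--symbols used in \cite{vac} do not
contain.

\emph{For any $z\geq1$, equations (\ref{lead}) for the metric (\ref{sas}) have
a solution $(H,\Phi,\kappa)$ on $\cE^{<z>}$ if and only if $g$ is a flat
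Riemannian metric.}

No completeness of $M$ is assumed, and no symmetry or growth condition is put
on $H$ and $\Phi$. If $g$ is flat Riemannian, then $G$ is flat and
$H=0$, $\Phi=0$, $\kappa=0$ is a solution. The converse occupies the rest of the
section.

\subsection{Elimination of the three--form}

The trace of the first equation (\ref{lead}) is $|H|^2=4R+8\Delta\Phi$. The
second equation then becomes $6|\nabla\Phi|^2-5\Delta\Phi=R-\frac32\kappa$.
With $\psi=e^{-6\Phi/5}>0$ we obtain
\begin{equation}\label{psi}
\Delta\psi=\tfrac6{25}\big(R-\tfrac32\kappa\big)\psi,\qquad
R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi\geq0 .
\end{equation}
Only these two relations will be used. For a compactly supported function
$\eta$, the first one and an integration by parts give
\begin{equation}\label{stab}
\int\Big[|\nabla\eta|^2+\tfrac6{25}\big(R-\tfrac32\kappa\big)\eta^2\Big]dV
=\int\psi^2|\nabla(\eta/\psi)|^2dV\geq0 .
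\end{equation}

\subsection{Small velocities}

Fix $x_0\in M$ and a chart around it. Substitute $x=x_0+\varepsilon Y_0$ and
$y_{(r)}=\varepsilon Y_r$, and put $G_\varepsilon=\varepsilon^{-2}G$. By
induction in (\ref{M}), each $M_{(r)}$ is a sum of terms which are jointly
homogeneous in $y_{(1)},\dots,y_{(r)}$ of degree at least one. As
$\varepsilon\to0$, the metrics $G_\varepsilon$ therefore converge, smoothly on
compact subsets of the connected set $\{Y_1\neq0\}$, to
\begin{equation}\label{G0}
G_0=g_{ij}(x_0,Y_1)\,dY_1^idY_1^j+h_{ab}(Y_1)\,dw^adw^b .
\end{equation}
Here $w=(Y_0,Y_2,\dots,Y_z)\in\mathbb R^{nz}$, and $h$ consists of $z$ diagonal
copies of $g(x_0,Y_1)$.

Relations (\ref{psi}) hold for $G_\varepsilon$ with $\kappa$ replaced by
$\varepsilon^2\kappa$. Normalize $\psi$ to be one at a fixed point $Y$. By the
Harnack inequality and the interior Schauder estimates \cite{gt}, a subsequence
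converges smoothly on compact sets to a positive function
$\psi_0=e^{-6\Phi_0/5}$. It satisfies (\ref{psi}) for $G_0$ with $\kappa=0$.
The coefficients of this equation do not depend on $w$. The same estimates,
applied to the translates of $\psi_0$, therefore give
\begin{equation}\label{grad}
|d\Phi_0|\leq C_{\cal K}\quad\mbox{on }{\cal K}\times\mathbb R^{nz}
\end{equation}
for every compact ${\cal K}\subset\mathbb R^n\setminus0$.

Put $f=\frac12\log\det h=\frac z2\log\det g(x_0,Y_1)$. Let $\Delta_g$ and
$\langle\,,\rangle$ refer to the first summand of (\ref{G0}). The Christoffel
symbols with an index along $w$ are
$\Gamma^a_{bi}=\frac12h^{ac}\partial_ih_{cb}$ and
$\Gamma^i_{ab}=-\frac12g^{ij}\partial_jh_{ab}$. They give
\[
R_{ab}=-\tfrac12\Delta_gh_{ab}-\tfrac12\langle df,dh_{ab}\rangle
+\tfrac12h^{cd}\langle dh_{ac},dh_{db}\rangle .
\]
The trace over the $w$--directions of the inequality in (\ref{psi}) is thus
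\[
-\Delta_gf-|df|^2+2\langle df,d\Phi_0\rangle
+2h^{ab}\partial_a\partial_b\Phi_0\geq0 .
\]
Average it at fixed $Y_1$ over a cube in $w$, and let the side of the cube tend
to infinity. By (\ref{grad}) and the divergence theorem, the average of the
last term tends to zero. We are left with
$\Delta_gf\leq2C_{\cal K}|df|$ on ${\cal K}$.

So $f$ is a supersolution of a linear elliptic equation with locally bounded
drift. It is homogeneous of degree zero and hence attains its minimum on
$\mathbb R^n\setminus0$. By the strong maximum principle \cite{gt} it is
constant. Deicke's theorem \cite{deicke} states that a positive definite
Minkowski norm, smooth away from the origin and with constant $\det g_{ij}$, is
Euclidean. Since $x_0$ was arbitrary, $g$ is Riemannian.

\subsection{Large velocities}

Consider the dilations $y_{(r)}\to\lambda^ry_{(r)}$ with $\lambda\geq1$. By
(\ref{M}) they multiply $\theta_{(r)}$ by $\lambda^r$. Hence $G$ is isometric to
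$G^{(\lambda)}=\sum_r\lambda^{2r}g_{ij}\theta^i_{(r)}\otimes\theta^j_{(r)}$, and
the inequality (\ref{stab}) holds for every $G^{(\lambda)}$.

Let $e_I$ be a local $G$--orthonormal frame adapted to the shells, and let $|I|$
be the number of the shell containing $e_I$. Put $[e_I,e_J]=f^K_{IJ}e_K$ and
$f_I=\sum_Jf^J_{IJ}$. The frame $\lambda^{-|I|}e_I$ is orthonormal for
$G^{(\lambda)}$. The usual expression for the scalar curvature in an
orthonormal frame gives
\begin{equation}\label{scal}
\begin{split}
R(G^{(\lambda)})={}&\sum_I\lambda^{-2|I|}\Big(2e_I(f_I)-f_I^2
-\frac12\sum_{J,K}f^K_{IJ}f^J_{IK}\Big)\\
&-\frac14\sum_{I,J,K}\lambda^{2(|K|-|I|-|J|)}(f^K_{IJ})^2 .
\end{split}
\end{equation}
The first line is bounded on compact sets, uniformly in $\lambda\geq1$. Every
term of the second line is nonpositive. By (\ref{tors}), the $f^K_{IJ}$ with
$|I|=|J|=0$ and $|K|=1$ are, up to sign, the components of $R^i_{kl}$. Thus
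$R(G^{(\lambda)})\leq C-\frac14\lambda^2|R^i_{kl}|^2$ on the support of a fixed
$\eta$.

The volume form of $G^{(\lambda)}$ is a constant multiple of that of $G$, and
the norm of $d\eta$ does not increase with $\lambda$. So (\ref{stab}) implies
\[
\lambda^2\int|R^i_{kl}|^2\eta^2\,dV\leq C_\eta\qquad\mbox{for all }\lambda\geq1 .
\]
Therefore $R^i_{kl}=0$. For a Riemannian metric $\dd_jR^i_{kl}$ is the Riemann
tensor, so $g$ is flat. This completes the proof.

\section{Discussion and Conclusions}

The claim of \cite{vac}, that string dynamics contains locally anisotropic
field equations, holds in a stronger form on a different class of backgrounds.
Every d--connection is induced by a $\sigma$--model, including its nonmetricity
and the part of its torsion which is not totally skew. The field equation
(\ref{main}) of that model is exact in $\alpha'$, and the critical dimension is
not corrected. For the Berwald connection on the tangent bundle the equation
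is the vanishing of the Ricci one--form. World sheet conformal invariance and
the horizon argument of \cite{ming} thus lead to the same vacuum equation.

The exactness is a statement about $\sigma$--model perturbation theory, and
string loops are not included. The equation depends on the chosen
d--connection through (\ref{S}), and we have not shown that string theory
prefers the Berwald connection to the others. The Finsler space may be
Lorentzian, but the lifted target has split signature, and we make no claim of
unitarity. By subsection 3.3, more than one time direction is unavoidable if
the Berwald connection of a space which is not locally Minkowski is to be
induced in the sense of (\ref{ind}).

The rigidity result of section 6 concerns the leading order equations for
positive definite metrics on the entire slit fibres. It leaves open solutions
on bounded ranges of velocities, indefinite metrics, and block diagonal metrics
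which are not of the form (\ref{sas}). The extension of the lift to odd target
coordinates and to Green--Schwarz strings also remains open.

\end{document}
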